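\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\um}{\underline m}
\newcommand{\bG}{\bar G}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tx}{\tilde x}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\large\bf Fluctuations of a high-dimensional spatial-sign covariance matrix\\ without moment conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

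\begin{abstract}
This paper studies linear spectral statistics of a sample spatial-sign covariance
matrix with a general shape matrix, when the dimension is proportional to the sample
size. The first result is that such a statistic is asymptotically normal whenever its
variance diverges, for every distribution of the underlying components $z$. Secondly,
if $x^3\PP(|z|>x)\to0$, the statistic splits into an explicit sum of independent terms
and an independent universal Gaussian variable. In particular the known central limit
theorem holds under a finite fourth moment, and this condition cannot be weakened.
Finally, we analyse the variance for heavier tails and obtain central limit theorems
throughout the range $(0,4)$ of tail indices. At the critical index $3$, with the identity
shape matrix, the limit is instead the sum of a Gaussian variable and a compensated
Poisson integral.
\end{abstract}

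\section{Introduction}

Let $X_1,\dots,X_n$ be independent and identically distributed (i.i.d.) observations
in $\R^p$ with known location vector $\mathbf m$. Their sample
\emph{spatial-sign covariance matrix} (SSCM) is
\[
B_n=\frac pn\sum_{j=1}^n\frac{(X_j-\mathbf m)(X_j-\mathbf m)'}{\|X_j-\mathbf m\|^2}.
\]
It was proposed in \cite{L99,V00} as a robust substitute for the sample covariance
matrix. Each observation enters through a unit vector, so it is natural to ask for a
spectral theory of $B_n$ that needs no moment condition.

We consider the regime $p/n\to c\in(0,\infty)$ and the population
$X=\mathbf m+wA^{1/2}Z$. Here $w$ is a random scale, $A$ is a shape matrix, and the
entries of $Z$ are independent copies of a variable $z$. Our object is the
\emph{linear spectral statistic} (LSS) $\tr f(B_n)$.

Building on \cite{BS04}, Li, Wang, Yao and Zhou \cite{LWYZ} proved a central limit
theorem (CLT) for analytic $f$ under $\E|z|^5<\infty$. The case $\E z^4=3$ is treated
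in \cite{YZC}, and Chen and Wang \cite{CW} covered regularly varying tails of index
$\alpha>4$. General CLTs for independent columns under fourth-order conditions on
quadratic forms are given in \cite{GLPP,YZ}. For a general shape matrix we know of no
result with an infinite fourth moment.

More is known for $A=I$, where $B_n$ is a sample correlation matrix up to transposition
and scale \cite{GHPY}. For regularly varying tails, Li, Pan, Xie and Zhou \cite{LPXZ}
showed that the light-tailed CLT persists if and only if $x^3\PP(|z|>x)\to0$. They
conjectured a CLT with a different normalization for $\alpha\in(0,3)$. This has been
confirmed for the function $f(\lambda)=\lambda^2$ by Heiny, Hu and Seo \cite{HHS} and
by Chen, Pan and Wang \cite{CPW}. For the same function, \cite{HHS} also finds
Poisson-type limits when $\alpha<3$ and the dimensions are not proportional.

The first result of this paper is a Berry--Esseen bound that holds for every
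distribution of $z$. It shows that an LSS is asymptotically normal as soon as its
variance diverges.

The second result concerns the range $x^3\PP(|z|>x)\to0$, with a general $A$ and
without regular variation. There the LSS is an explicit i.i.d.\ sum plus an independent
Gaussian variable whose parameters do not depend on the law of $z$. This gives the CLT
of \cite{LWYZ} under the optimal condition $\E z^4<\infty$.

The third contribution is an analysis of the variance for heavier tails. It yields
non-universal CLTs for a general $A$. For $A=I$ it proves the conjecture of \cite{LPXZ}
for all nontrivial smooth compactly supported $f$ when $\alpha<2$, and under an explicit
nondegeneracy condition on $f$ when $2\le\alpha<3$. We also identify the limit at
$\alpha=3$, which is not Gaussian.

On the technical side, we do not expand the normalization $1/\|X_j-\mathbf m\|$ to high
order, which is what consumes moments in \cite{LWYZ}. We work with the first and second
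differences of the LSS in the observations. The second differences have bounded row and
column sums whatever the tails, and this controls the conditional variance of the usual
martingale. The use of second differences for normal approximation follows the spirit of
\cite{Ch08}. Martingale CLTs for heavy-tailed matrices with independent entries appear
in \cite{BGM,BM16,Mal}. The role of two large entries in a common coordinate is known
from \cite{HHS,LLLXZ}.

Section~\ref{sec:main} states the results and gives an example.
Section~\ref{sec:proofs} contains their proofs, and the supporting lemmas are collected
in the Appendix.

\section{Fluctuation theory for a sample SSCM}\label{sec:main}

\subsection{Preliminary definitions}

We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_4$ for the $\ell^4$ norm of
the entries of a vector or matrix, and $\circ$ for the Hadamard product.

Unless stated otherwise, the test function $f$ is real and belongs to $C_c^\infty(\R)$.
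Fix a compactly supported almost analytic extension $\tilde f$ of $f$ that commutes with
complex conjugation, and put $d\nu=(2\pi)^{-1}\nabla^2(\Re\tilde f)\,d^2\zeta$. The
measure $\nu$ is real and invariant under conjugation, and
\begin{equation}\label{nu}
f(\lambda)=\int\log|\lambda-\zeta|\,d\nu,\qquad \nu(\mathbb C)=0,\qquad
\int|\Im\zeta|^{-k}\,d|\nu|<\infty\quad\text{for all }k .
\end{equation}
Let $H$ be analytic off $\R$, commute with conjugation, and grow at most polynomially in
$|\Im\zeta|^{-1}$. Integration by parts gives the Helffer--Sj\"ostrand form
\begin{equation}\label{HS}
\int H\,d\nu=-\frac1\pi\int H'\,\bar\partial\tilde f\,d^2\zeta .
\end{equation}
If $H'$ is analytic off a segment near which $f$ is analytic, this is the familiar
contour integral $(2\pi\ii)^{-1}\oint fH'\,d\zeta$.

\subsection{Model assumptions}

The observations are $X_j=\mathbf m+w_jA^{1/2}Z_j$. The scalars $w_j$ are almost surely
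nonzero and otherwise arbitrary. The entries of the $Z_j$ are i.i.d.\ copies of $z$,
with $\PP(z=0)<1$. Put $c_n=p/n$ and
\[
y_j=\frac{Z_j}{\|Z_j\|},\qquad r_j=\frac{\sqrt{c_n}\,A^{1/2}y_j}{(y_j'Ay_j)^{1/2}},
\qquad\text{so that}\qquad B_n=\sum_{j=1}^nr_jr_j' .
\]
On the exponentially rare event $Z_j=0$ we let $y_j$ be uniform on the sphere. The
symbols $Z,y,r$ denote generic copies, and $\tilde y,\tilde r$ independent copies. We
write $y(i)$ for the coordinates of $y$ and $u_i=y(i)^2$.

The first two assumptions below are always in force. The other two are used only where
stated.

\medskip\noindent\emph{Assumption} (a). $n\to\infty$ and $c_n\to c\in(0,\infty)$.

\medskip\noindent\emph{Assumption} (b). $\tr A=p$, and the spectrum of $A$ lies in a
fixed interval $[t_0,t_1]\subset(0,\infty)$.

\medskip\noindent\emph{Assumption} (c). $\E z=0$, and $z$ is in the domain of attraction
of the normal law. If $\E z^2<\infty$, we normalize $\E z^2=1$.

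\medskip\noindent\emph{Assumption} (d). $\PP(|z|>x)$ is regularly varying with index
$-\alpha$, where $\alpha\in(0,4)$.

\medskip
We set $W_n=\tr f(B_n)$ and $\sigma_n^2=\Var W_n$. The weight of the tails is measured by
\[
\beta_p=\E u_1^2,\qquad \kappa_p=p\beta_p,\qquad \rho_p=p^{3/2}\beta_p,\qquad
\tau_p=p^2\beta_p .
\]
Note that $1\le\tau_p\le p$ and $\rho_p^2=\kappa_p\tau_p=p\kappa_p^2$. If $\E z^2=1$,
then $\tau_p\asymp\E\min(z^4,p^2)$. If in addition (d) holds, then $\tau_p$ and
$\rho_p^2$ are of order $p^{2-\alpha/2}$ and $p^{3-\alpha}$, up to slowly varying
factors (Lemma~\ref{tails}).

\subsection{Normal approximation without moment conditions}

\begin{theorem}\label{T1}
Suppose that Assumptions (a)--(b) hold. For every distribution of $z$,
\[
\sup_{t\in\R}\big|\PP(W_n-\E W_n\le\sigma_nt)-\PP(\mathcal N(0,1)\le t)\big|
\le K\sigma_n^{-2/5},
\]
where $K$ depends only on $f$, $t_0$, $t_1$ and $\sup_nc_n$. In particular,
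$(W_n-\E W_n)/\sigma_n$ is asymptotically standard normal whenever $\sigma_n\to\infty$.
\end{theorem}

No centering, symmetry or regular variation is required. The proof applies equally to
any i.i.d.\ vectors with $\|r\|\le K$ and $\|\E rr'\|\le K/n$.

\subsection{CLT under the optimal moment condition}

Let $H_p$ be the empirical spectral distribution of $A$, and let $F^{c_n,H_p}$ be the
associated Mar\v cenko--Pastur law. Its companion Stieltjes transform $\um=\um(\zeta)$
solves $\zeta=-1/\um+c_n\int t(1+t\um)^{-1}dH_p(t)$. Define
\[
b=-\zeta\um,\quad \bG=(bA-\zeta)^{-1},\quad J=bA\bG,\quad \Omega=bA+c_nJ,\quad
a(\zeta,\tz)=\frac1n\tr J(\zeta)J(\tz).
\]
Then $b^{-1}=1+n^{-1}\tr A\bG$, $\tr\Omega=p$ and $|a|<1$. The effects of one observation
and of a pair of observations are described by the deterministic kernels
\[
\ell(x)=\int\log\big|b(1+x'\bG x)\big|\,d\nu,\qquad
\psi(x,\tx)=\int\log\bigg|1-\frac{(x'\bG\tx)^2}{(1+x'\bG x)(1+\tx'\bG\tx)}\bigg|\,d\nu .
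\]
Put $L_n=\sum_j\ell(r_j)$ and $\widehat W_n=W_n-p\int f\,dF^{c_n,H_p}$, and let
\begin{align*}
\mu_n&=\int\Big[\tfrac12\log(1-a(\zeta,\zeta))+a(\zeta,\zeta)\Big]d\nu(\zeta),\\
v_n&=-2\iint\Big[\log(1-a(\zeta,\tz))+a(\zeta,\tz)\Big]d\nu(\zeta)\,d\nu(\tz).
\end{align*}

\begin{theorem}\label{T2}
Suppose that Assumptions (a)--(c) hold and that $x^3\PP(|z|>x)\to0$ as $x\to\infty$.
\begin{itemize}
\item[(i)] For all real $s$ and $t$,
\[
\E e^{\ii t(\widehat W_n-L_n)+\ii sL_n}-e^{\ii t\mu_n-t^2v_n/2}\,\E e^{\ii sL_n}\to0 .
\]
\item[(ii)] If $\tau=\E z^4<\infty$, then
$\E e^{\ii t\widehat W_n}-e^{\ii t\tilde\mu_n-t^2\tilde v_n/2}\to0$ for all $t$, with
the bounded parameters
\[
\tilde\mu_n=\mu_n-\frac1{2c_n}\int C(\Omega)\,d\nu,\qquad
\tilde v_n=v_n+\frac1{c_n}C\Big(\int\Omega\,d\nu\Big).
\]
Here $C(M)=p^{-1}[2\tr M^2+(\tau-3)\tr(M\circ M)]$. The conclusion extends, by a
cut-off, to every $f$ that is smooth on an open set containing
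\[
I_c=\big[\liminf\lambda_{\min}(A)(1-\sqrt c)^2\mathbf 1_{c<1},\
\limsup\lambda_{\max}(A)(1+\sqrt c)^2\big].
\]
\end{itemize}
\end{theorem}

\begin{remark}\rm
Since $W_n$ is linear in $f$, joint limits for several test functions follow. Part (ii)
is the CLT of \cite{LWYZ}, centered with $A$ itself, under a finite fourth moment and for
non-analytic functions. Section~\ref{sec:ex} shows that this moment condition is
necessary. For $A=I$ we have $L_n=0$, so part (i) gives the universal CLT of \cite{LPXZ}
for smooth $f$ without regular variation, including the case $c=1$.
\end{remark}

\subsection{CLT under heavier tails}

By Theorem~\ref{T1}, the main remaining task is to find $\sigma_n$. Let
$\psi^*(x,\tx)=\psi(x,\tx)-\E\psi(x,r)-\E\psi(r,\tx)+\E\psi(r,\tilde r)$ and
$U_n=\sum_{j<k}\psi^*(r_j,r_k)$. For $u\in[0,1]$ define
\[
h_i(u)=\int\log|1-u+u\,\Omega_{ii}|\,d\nu .
\]

\begin{theorem}\label{T3}
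Suppose that Assumptions (a)--(c) hold. Then $\kappa_p\to0$, and the following is true.
\begin{itemize}
\item[(i)] $\Var(W_n-L_n-U_n)\le K(1+\rho_p+\kappa_p^{1/2}\rho_p^2)$. Consequently
\[
\sigma_n=\Big(n\Var\ell(r)+\tbinom n2\E\psi(r,\tilde r)^2\Big)^{1/2}
+O(1+\rho_p^{1/2})+o(\rho_p).
\]
\item[(ii)] If $\E z^2=1$, then
$\sigma_n=\big(n\sum_{i=1}^p\E h_i(u_1)^2\big)^{1/2}+O(1+\rho_p)$.
\end{itemize}
\end{theorem}

To state the consequences for $A=I$, define $q=q(\zeta)$ by
$\zeta=1+c+\sqrt c\,(q+q^{-1})$ and $|q|<1$. Put
\[
\Psi(v)=\int\log|1-cvq^2|\,d\nu\quad(0\le v\le1),\qquad
\hat f_k=\frac2\pi\int_0^\pi f(1+c+2\sqrt c\cos\theta)\cos k\theta\,d\theta .
\]
For $cv\le1$ we have $\Psi(v)=\sum_{k\ge1}\hat f_{2k}(cv)^k$ (Lemma~\ref{sph}). Hence
$\Psi\not\equiv0$ whenever $f(1+c+t)+f(1+c-t)$ is not constant on $|t|\le2\sqrt c$.
Below, $\xi$ and $\tilde\xi$ are independent ${\rm Beta}(2-\alpha/2,\alpha/2)$ variables.

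\begin{theorem}\label{T4}
Suppose that Assumptions (a), (b) and (d) hold.
\begin{itemize}
\item[(i)] If $2<\alpha<4$ and $\E z=0$, then $\tau_p\to\infty$ and
\[
\sigma_n^2=\frac{\tau_p}{c}\bigg[\frac1p\sum_{i=1}^p\E\frac{h_i(\xi)^2}{\xi^2}+o(1)\bigg].
\]
\item[(ii)] Let $x^3\PP(|z|>x)\to\infty$, as is the case for all $\alpha<3$. Then
$\rho_p\to\infty$. If $f$ is convex on $[0,\infty)$ and $f''>0$ on $[0,5(c+t_1/t_0)]$,
then $\liminf\sigma_n^2/\rho_p^2>0$.
\item[(iii)] If $A=I$, $\alpha\ge2$, $\E z=0$ and $x^3\PP(|z|>x)\to\infty$, then
\[
\sigma_n^2=\frac{\rho_p^2}{2c^2}\bigg[\E\frac{\Psi(\xi\tilde\xi)^2}{(\xi\tilde\xi)^2}+o(1)\bigg].
\]
\item[(iv)] If $A$ is diagonal, $\alpha<2$ and $f\not\equiv0$ on $[0,\infty)$, then
$\sigma_n^2\asymp n$.
\end{itemize}
Therefore $(W_n-\E W_n)/\sigma_n\Rightarrow\mathcal N(0,1)$ in cases (ii) and (iv), in
case (iii) if $\Psi\not\equiv0$, and in case (i) if the average over $i$ is bounded away
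from zero.
\end{theorem}

\begin{theorem}\label{T5}
Suppose that Assumptions (a) and (c) hold, $A=I$, and
$x^3\PP(|z|>x)\to\omega\in(0,\infty)$. Let $\Lambda$ be the measure on $(0,1]$ with
$\Lambda((u,1])=(1/u-1)^{3/2}$. Then $W_n-\E W_n$ converges in distribution to the law
whose characteristic function is
\[
\exp\bigg\{-\frac{t^2}4\sum_{k\ge2}k\hat f_k^2+\frac{\omega^2}{2c^2}
\iint\Big(e^{\ii t\Psi(uv)}-1-\ii t\Psi(uv)\Big)\Lambda(du)\Lambda(dv)\bigg\}.
\]
This law is Gaussian only if $\Psi\equiv0$.
\end{theorem}

Thus Theorem~\ref{T1} fails without the divergence of $\sigma_n$, and the tail condition
in Theorem~\ref{T2}(i) is sharp.

\begin{remark}\rm
If $\PP(\|B_n\|\le K)\to1$, a cut-off extends the limit theorems to all smooth $f$, in
particular to polynomials. The centering and scaling are then those of the cut-off
function. Tail conditions that bound $\|B_n\|$ for $A=I$ are given in \cite{LLLXZ}, and a
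general $A$ increases the norm by a factor of at most $t_1/t_0$.
\end{remark}

\begin{remark}\rm
Some questions are not settled here. Beyond the range of Theorem~\ref{T2} we center by
$\E W_n$, for which we give no closed form. For $\alpha<2$ we obtain the order of
$\sigma_n$ but not the constant. For pairs $(A,f)$ that satisfy none of the nondegeneracy
conditions above, we do not decide whether $\sigma_n$ diverges.
\end{remark}

\subsection{Example}\label{sec:ex}

Take $f(\lambda)=\lambda^2$ on a sufficiently large interval $[-K,K]$, and write
$\alpha_k=p^{-1}\tr A^k$. The contour form of \eqref{HS} and expansion at $\zeta=\infty$
give
\begin{gather*}
\ell(r)=2(r'Ar-c_n\alpha_2),\qquad \psi(r,\tilde r)=2(r'\tilde r)^2,\qquad
\mu_n=-c_n\alpha_2,\qquad v_n=4c_n^2\alpha_2^2,\\
h_i(u)=\frac{2c_nu\,[(A^2)_{ii}-\alpha_2A_{ii}]}{1-u+uA_{ii}} .
\end{gather*}
For diagonal $A$ and $\tau<\infty$ we obtain
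$\tilde v_n=4c_n^2\alpha_2^2+4c_n(\tau-1)(\alpha_4-2\alpha_2\alpha_3+\alpha_2^3)$, in
agreement with \cite{LWYZ}.

Now assume that $p^{-1}\sum_i[(A^2)_{ii}-\alpha_2A_{ii}]^2$ is bounded away from zero.
This holds, for example, if $A$ is diagonal with a nondegenerate limiting spectrum. If
$\E z=0$, $\E z^2=1$ and $\E z^4=\infty$, then Theorem~\ref{T3}(ii) gives
$\sigma_n^2\asymp\tau_p\to\infty$. By Theorem~\ref{T1}, $W_n$ is asymptotically normal on
the scale $\sqrt{\tau_p}$, so it is not tight under any centering. Among centered laws of
finite variance, a CLT on the scale $1$ therefore holds if and only if $\E z^4<\infty$.

For $A=I$ we have $\Psi(v)=2c^2v$, and Theorem~\ref{T4}(iii) gives
$\sigma_n^2\sim2c^2p^3\beta_p^2$. This matches the variance found in \cite{HHS,CPW}.

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $K$ and $k$ denote large and small positive constants that may change from
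line to line. We drop the index $p$ from $\beta_p,\kappa_p,\rho_p,\tau_p$, except that
$\tau$ alone always means $\E z^4$.

The parameter $\zeta$ ranges over the support of $\nu$, and by symmetry we take
$\Im\zeta>0$. We write $V\lesssim V'$ if $V\le K(\Im\zeta)^{-K}V'$, and $O(\cdot)$ has the
same meaning. If $V$ is an integral against $\nu$, the right side is also to be integrated
against $|\nu|$. By \eqref{nu}, such bounds can be integrated, and dominated convergence
applies to estimates of the form $o(\cdot)$.

For a matrix function $N=N(\zeta)$ put
\[
\Phi_N(x)=\int\log|1+x'Nx|\,d\nu,\qquad
\Delta_N(x,\tx)=\int\log\bigg|1-\frac{(x'N\tx)^2}{(1+x'Nx)(1+\tx'N\tx)}\bigg|\,d\nu .
\]
Thus $\ell=\Phi_{\bG}+\text{const}$ and $\psi=\Delta_{\bG}$. If $G=(B-\zeta)^{-1}$, then
\eqref{nu} and the determinant lemma give
\begin{align*}
\Phi_G(x)&=\tr f(B+xx')-\tr f(B),\\
\Delta_G(x,\tx)&=\tr f(B+xx'+\tx\tx')-\tr f(B+xx')-\tr f(B+\tx\tx')+\tr f(B).
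\end{align*}
Subscripts, as in $G_j$ and $G_{ij}$, indicate deleted vectors. We write $\E_x$ for
expectation over $x$ alone. For a matrix $M$ let
\[
M^A=A^{1/2}MA^{1/2},\qquad M^\circ=M^A-p^{-1}(\tr AM)A,\qquad
\|M\|_d^2=\sum_i|M^A_{ii}|^2 .
\]
Finally, put $S=\sum_iy(i)$ and $\ep=\rho+|\E S^2-1|$.

We use the Hoeffding decomposition of a symmetric function $V$ of $n$ i.i.d.\ variables
$x_1,\dots,x_n$. Let $V_m$ be the variance of its component of order $m$. Let $\delta V$
differ from $V$ by a function free of $x_1$ plus a function free of $x_2$. Then
\begin{equation}\label{hoeff}
V_1=n\Var\E[V|x_1],\qquad \sum_mmV_m=n\E\Var_{x_1}V,\qquad
\sum_{m\ge2}\tbinom m2V_m\le\tbinom n2\E(\delta V)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\step{Step 1: Removal of one direction.}
By exchangeability, $\E yy'$ acts on the orthogonal complement of
$\mathbf 1=(1,\dots,1)'$ as a scalar not exceeding $1/(p-1)$. Let $P$ be the orthogonal
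projection onto the complement of $A^{1/2}\mathbf 1$, and put $x_j=Pr_j$. Then
$\|\E x_jx_j'\|\le K/n$.

The matrix $B_n-PB_nP$ has rank at most two. By interlacing,
$|\tr f(B_n)-\tr f(PB_nP)|\le2\int|f'|$. A bounded perturbation changes the mean and the
standard deviation by $O(1)$, and the distance in the theorem by $O(1/\sigma_n)$. So we
may replace $r_j$ by $x_j$.

\step{Step 2: Concentration of the conditional variances.}
Let $x$ be a further independent copy of $x_1$, and put
\[
\phi_j(x)=\E[\Phi_{G_j}(x)\mid x,x_1,\dots,x_{j-1}],\qquad
d_j=\phi_j-\E_x\phi_j(x),\qquad s_j=\E_xd_j(x)^2 .
\]
The martingale differences of $W_n$ are $d_j(x_j)$. They are bounded by
Lemma~\ref{det}(i), and their conditional variances are $s_j$.

Fix $j$. For $i<j$ and deterministic $x,\tx$, let $k_i(x,\tx)$ be the conditional
expectation of $|\Delta_{G_{ij}}(x,\tx)|$ given $\{x_l:l<j,\ l\ne i\}$.
Lemma~\ref{det}(i), Step 1 and Lemma~\ref{det}(iii) give the pointwise bounds
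\begin{equation}\label{schur}
\E_xk_i(x,\tx)\le\frac Kn,\qquad \E_{\tx}k_i(x,\tx)\le\frac Kn,\qquad
\sum_{i<j}k_i(x,x_i)\le K .
\end{equation}
Replace $x_i$ by an independent copy $\hat x_i$, and mark the resulting quantities with
hats. Then $|\phi_j(x)-\hat\phi_j(x)|\le\bar k_i(x):=k_i(x,x_i)+k_i(x,\hat x_i)$. Since
$d_j$ is centered,
\[
s_j-\hat s_j\le2\E_x\big[d_j(d_j-\hat d_j)\big]=2\E_x\big[d_j(\phi_j-\hat\phi_j)\big]
\le2\E_x\big[|d_j|\bar k_i\big].
\]
The Cauchy--Schwarz inequality and the first bound in \eqref{schur} yield
$(s_j-\hat s_j)_+^2\le Kn^{-1}\E_x[d_j^2\bar k_i]$. The other two bounds give
$\sum_{i<j}\E_{\hat x_i}\bar k_i(x)\le K$. So the Efron--Stein inequality, in its
one-sided form, gives
\[
\Var s_j\le\sum_{i<j}\E(s_j-\hat s_j)_+^2\le\frac Kn\,\E s_j .
\]
Hence $(\Var\sum_js_j)^{1/2}\le K\sum_j(\E s_j/n)^{1/2}\le K\sigma_n$.

\step{Step 3: Conclusion.}
By the Heyde--Brown inequality \cite{HB,Hae}, the Kolmogorov distance of a standardized
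martingale from the normal law is at most
\[
K\Big[\sigma_n^{-4}\Big(\sum_j\E d_j(x_j)^4+\Var\sum_js_j\Big)\Big]^{1/5}.
\]
Both terms in the parentheses are at most $K\sigma_n^2$. The proof is complete.

\subsection{Proof of Theorem \ref{T2}}

Here $\E z^2=1$, and $\ep\to0$ by Lemmas~\ref{quad} and~\ref{tails}(i). We replace the
$r_j$ one at a time by copies of
$g=n^{-1/2}A^{1/2}Z^{\rm G}\mathbf 1\{\|Z^{\rm G}\|^2\le2p\}$, where $Z^{\rm G}$ is
standard Gaussian.

\step{Step 1: Adding one vector.}
Let $x$ be $r$ or $g$, and let $(z_i)$ be the entries that generate it. Let $G$ be the
resolvent of a sum of $n-1$ further independent vectors of these two types. Put
$D=G-\bG$, $Q=x'Dx$ and $\gamma=(1+x'\bG x)^{-1}$. Then
\[
\eta:=\Phi_G(x)-\Phi_{\bG}(x)=\int\log|1+\gamma Q|\,d\nu
=\int\Big(\gamma Q-\tfrac12\gamma^2Q^2\Big)d\nu+O(|Q|^3).
\]
We claim that
\begin{equation}\label{Q0}
n\,\E|Q-Q_0|^2\to0,\qquad\text{where } Q_0=\frac1n\sum_{i\ne l}D^A_{il}z_iz_l .
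\end{equation}
For $x=r$ we have $Q=n^{-1}\tr AD+c_n\,y'D^\circ y/y'Ay$. By Lemma~\ref{res}, the first
term has second moment $O(\ep^2/p)$. By \eqref{parts} and Lemma~\ref{res}, the diagonal
of $D^\circ$ contributes a second moment $O(\beta\tau_p)=O(\rho^2/p)$. The remaining part
is
\[
\frac p{Z'AZ}\cdot\frac1n\sum_{i\ne l}D^\circ_{il}z_iz_l .
\]
The factor $p/Z'AZ$ tends to $1$ in probability. It is bounded outside the exponentially
rare event $\|Z\|^2<p/2$, on which all terms are $O(1)$. Moreover $D^\circ-D^A$ is a
multiple of $A$ that is $o(1)$ in $L^2$. The uniform integrability in
Lemma~\ref{tails}(ii) now gives \eqref{Q0}. For $x=g$ the same argument applies without
the factor.

Thus $n|Q|^2$ is uniformly integrable, while $Q$ is bounded and tends to $0$ in
probability. In particular $n\E|Q|^3\to0$. Fix $s$ and let $\chi=e^{\ii s\ell(x)}$. Since
$\chi\to1$ and $\gamma-b\to0$ boundedly in probability, in all terms quadratic in $Q$ we
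may replace $\chi,\gamma,Q$ by $1,b,Q_0$.

For the linear term, Lemma~\ref{quad}(iii) gives
\[
\E_x[\chi\gamma Q]=bn^{-1}\tr AD+\tr\mathcal ED,
\]
with a deterministic matrix $\mathcal E$ satisfying $\|\mathcal E\|_F\lesssim\ep/p$. By
Lemma~\ref{res}, $\E|\tr\mathcal ED|\lesssim\ep^2/p=o(1/n)$. Therefore
$\E_x[\chi(e^{\ii t\eta}-1)]=\Gamma+o(1/n)$ in $L^1$, where
\[
\Gamma=\ii t\int\Big(\frac bn\tr AD-\frac{b^2}2\E_xQ_0^2\Big)d\nu
-\frac{t^2}2\,\E_x\Big(\int bQ_0\,d\nu\Big)^2 .
\]
Since $\E_xQ_0(\zeta)Q_0(\tz)=2n^{-2}\sum_{i\ne l}D^A_{il}(\zeta)D^A_{il}(\tz)$, the
variable $\Gamma$ is the same for $x=r$ and $x=g$, and it does not depend on $s$. We also
have $\E|\Gamma|=O(\ep p^{-1/2}+p^{-1})$ and $|\E\chi-1|=O(\ep p^{-1/2})$. Hence
\begin{equation}\label{one}
\E_x[\chi e^{\ii t\eta}]=(\E\chi)(1+\Gamma)+o(1/n)\quad\text{in }L^1,
\end{equation}
uniformly over the types of the other $n-1$ vectors.

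\step{Step 2: Replacement.}
Let $R(x_1,\dots,x_n)=\tr f(\sum_jx_jx_j')-p\int f\,dF^{c_n,H_p}-\sum_j\ell(x_j)$, and put
\[
\varphi_m=\E\exp\Big\{\ii tR(r_1,\dots,r_m,g_{m+1},\dots,g_n)
+\ii s\sum_{j\le m}\ell(r_j)+\ii t\sum_{j>m}\ell(g_j)\Big\}.
\]
Write $\lambda_r=\E e^{\ii s\ell(r)}$ and $\lambda_g=\E e^{\ii t\ell(g)}$. Condition on all
vectors except the $m$th and apply \eqref{one} twice. This gives
$\varphi_m=(\lambda_r/\lambda_g)\varphi_{m-1}+o(1/n)$, uniformly in $m$.

A second-order expansion of $\ell(g)$ and the covariance of Gaussian quadratic forms give
\[
\lambda_g^n=\exp\Big\{-\ii t\int a(\zeta,\zeta)\,d\nu
-t^2\iint a(\zeta,\tz)\,d\nu\,d\nu\Big\}+o(1).
\]
This is bounded away from zero, and $|\lambda_r|\le1$. So
$\varphi_n=\lambda_r^n\lambda_g^{-n}\varphi_0+o(1)$.

Up to $o(1)$, $\varphi_0$ is the characteristic function of the centered LSS of a real
Wishart matrix with population covariance $A$. For $f\in C_c^\infty$, Theorems 2 and 3 of
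\cite{NY} show that this statistic is asymptotically normal, with the Bai--Silverstein
mean and variance in Helffer--Sj\"ostrand form. By \eqref{HS}, these parameters are
\[
\tfrac12\int\log(1-a(\zeta,\zeta))\,d\nu\qquad\text{and}\qquad
-2\iint\log(1-a(\zeta,\tz))\,d\nu\,d\nu .
\]
Dividing by $\lambda_g^n$ proves part (i).

\step{Step 3: Finite fourth moment.}
Let $\delta_M=p^{-1}(Z'MZ-\tr M)$ and $\delta=|\delta_\Omega|+|\delta_A|$. Since
$b(1+r'\bG r)=(1+\delta_\Omega)/(1+\delta_A)$, and this ratio is bounded above and below
in modulus,
\[
\ell(r)=\int\Big[\delta_\Omega-\delta_A-\tfrac12(\delta_\Omega^2-\delta_A^2)\Big]d\nu
+O\big(\min(\delta^2,\delta^3)\big).
\]
By Lemma~\ref{tails}(ii), $p\delta^2$ is uniformly integrable. Also $\E\delta_M=0$,
$\E\delta_M^2=C(M)/p$ and $\nu(\mathbb C)=0$. It follows that
\[
n\E\ell(r)=\tilde\mu_n-\mu_n+o(1),\qquad n\Var\ell(r)=\tilde v_n-v_n+o(1),
\]
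and that Lindeberg's condition holds for $L_n$. Now take $s=t$ in part (i).

Uniform integrability also gives $\PP(|\delta_A|>\delta_0)=o(1/p)$ for every
$\delta_0>0$. Hence $\max_j|p/Z_j'AZ_j-1|\to0$ in probability. Together with the
Bai--Yin theorem \cite{BY}, this places the spectrum of $B_n$ in any given neighborhood of
$I_c$ with probability tending to one. The extension to $f$ smooth near $I_c$ follows.

\subsection{Proof of Theorem \ref{T3}}

We apply \eqref{hoeff} to $W_n-L_n-U_n$, and use the notation $D=G-\bG$, $\gamma$ and
$\eta$ as above.

\step{Step 1: The first-order component.}
Its variance is $n\Var(\E_G\eta)$, where $x=r$ and
\[
\E_G\eta=\int\gamma\,r'(\E D)r\,d\nu+O\big(\E_G|r'Dr|^2\big).
\]
Let $e=n^{-1}\tr A\,\E D$. Lemmas~\ref{quad} and~\ref{res} give
\[
|e|^2\lesssim\ep^2/p\lesssim\kappa,\qquad
\E|r'(\E D)r-e|^2\lesssim\kappa\ep^2/p,\qquad \E|\gamma-b|^2\lesssim\kappa .
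\]
So both $\E|\gamma\,r'(\E D)r-be|^2$ and $\E|r'(\E D)r|^4$ are $O(\kappa\ep^2/p)$.

Next, $\E_G|r'Dr|^2=|r'(\E D)r|^2+\Var_G(r'Gr)$. By Lemma~\ref{res}, the last term is
$O(\kappa)$ pointwise and has mean $O((1+\rho^2)/p)$. Altogether,
\begin{equation}\label{first}
n\Var(\E_G\eta)\le K\kappa(1+\rho^2).
\end{equation}

\step{Step 2: The higher components.}
Take $\delta V=\Delta_G(r,\tilde r)-\psi(r,\tilde r)$, with $G$ built from $n-2$ vectors.
By \eqref{bil} and Lemma~\ref{res},
\[
\E|r'G\tilde r|^4+\E|r'\bG\tilde r|^4\lesssim p^{-2}(1+\rho^2),\qquad
\E|r'D\tilde r|^4\lesssim p^{-2}(1+\kappa\rho^2).
\]
The variable $Y=\|A^{1/2}\bG r\|_4^4$ satisfies $Y\lesssim1$ and $\E Y\lesssim\kappa$. So
\eqref{bil}, the Cauchy--Schwarz inequality and Lemma~\ref{res} give
\begin{align}
\E|r'\bG\tilde r|^4|r'Dr|^2
&\lesssim\beta\,(\E Y)^{1/2}(\E|r'Dr|^2)^{1/2}+p^{-2}\E|r'Dr|^2\nonumber\\
&\lesssim p^{-2}\big[\kappa^{1/2}\rho(1+\rho)+\kappa\big].\label{mixed}
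\end{align}
By Lemma~\ref{det}(ii), we conclude that $n^2\E(\delta V)^2\le K(1+\rho+\kappa^{1/2}\rho^2)$.
With \eqref{first}, this proves the variance bound in part (i).

The sums $L_n$ and $U_n$ are uncorrelated. Since $\E_{\tilde r}|\psi(r,\tilde r)|\le K/p$,
\[
\Var U_n=\tbinom n2\E\psi^2+O(1)=O(1+\rho^2).
\]
The formula for $\sigma_n$ follows. We also obtain $\sigma_n=(\Var L_n)^{1/2}+O(1+\rho)$.

\step{Step 3: Evaluation of $\Var L_n$.}
Let $\E z^2=1$. The vectors $\theta_i=(\Omega_{ii}-1,A_{ii}-1)$ sum to zero. On their
convex hull, the function $H(\theta)=\log|(1+\theta^{(1)})/(1+\theta^{(2)})|$ has first and
second derivatives $O(1)$, by the argument of Lemma~\ref{det}(i). Moreover
$\int H(u\theta_i)\,d\nu=h_i(u)$.

We have $\ell(r)=\int\log|y'\Omega y/y'Ay|\,d\nu$. By \eqref{parts}, dropping the
off-diagonal entries costs $O(p^{-1/2})$ in $L^2$ and leaves
$\int H(\sum_iu_i\theta_i)\,d\nu$. Let $u_m$ be the largest of the $u_i$, with ties broken
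at random. Put $\vartheta=\sum_{i\ne m}u_i\theta_i$ and $\Sigma=\sum_{i\ne m}u_i^2$. The
linear part of $H$ cancels in the following difference, so Taylor's formula gives
\[
\Big|H\Big(\sum_iu_i\theta_i\Big)-\sum_iH(u_i\theta_i)\Big|
\lesssim u_m|\vartheta|+|\vartheta|^2+\Sigma .
\]
Given the unordered values of the $u_i$, the vector $\vartheta$ is a linear statistic of a
uniform permutation with bounded centered scores. Its conditional fourth moment is
therefore $O(\Sigma^2)$. So the right side has second moment
\[
O\big(\E[u_m^2\Sigma+\Sigma^2]\big)=O(p^2\E u_1^2u_2^2)=O(\kappa^2),
\]
by Lemma~\ref{tails}(i).

Finally, $h_i(u)=h_i'(0)u+O(u^2)$ and $\sum_ih_i'(0)=0$. Thus
$\sum_i\E h_i(u_i)=O(\kappa)$, and
\[
\sum_{i\ne l}\E h_i(u_i)h_l(u_l)=O(p\,\E u_1u_2+p^2\E u_1^2u_2^2)=O(p^{-1}+\kappa^2).
\]
Since $n\kappa^2\asymp\rho^2$, we get
$(\Var L_n)^{1/2}=(n\sum_i\E h_i(u_1)^2)^{1/2}+O(1+\rho)$. This proves part (ii).

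\subsection{Proof of Theorem \ref{T4}}

\step{Parts (i) and (iii).}
The functions $h_i(u)/u$ are bounded and equicontinuous, and
$\rho^2=\kappa\tau_p=o(\tau_p)$. So part (i) follows from Theorem~\ref{T3}(ii) and
Lemma~\ref{tails}(iii).

In part (iii), Assumption (c) holds and $L_n=0$. By Lemma~\ref{sph},
\[
(\E\psi^2)^{1/2}=\big(p\,\E\Psi(u_1\tilde u_1)^2\big)^{1/2}+O(1/p).
\]
Now use Theorem~\ref{T3}(i) and Lemma~\ref{tails}(iii).

\step{Part (ii).}
The second-order Hoeffding kernel of $W_n$ is the degenerate part of
$h(x,\tx)=\E\Delta_G(x,\tx)$, with $G$ built from $n-2$ vectors. Lemma~\ref{det}(iii) and
exchangeability give $\E|h(x,r)|\le K/n$ for every $x$. Therefore
$\sigma_n^2\ge\binom n2\E h(r,\tilde r)^2-K$.

Let $v_i=(c_n/A_{ii})^{1/2}A^{1/2}e_i$. Then $\Delta_G(v_i,v_i)$ is an average over
$t\in[0,2]$ of
\[
\frac{d^2}{dt^2}\tr f(B+tv_iv_i')
=\sum_{l,m}\frac{f'(\lambda_l)-f'(\lambda_m)}{\lambda_l-\lambda_m}\,
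(v_i'\phi_l)^2(v_i'\phi_m)^2 ,
\]
where $(\lambda_l,\phi_l)$ are the eigenpairs of $B+tv_iv_i'$. All terms are nonnegative.

Since $\sum_iv_i'Bv_i\le c_npt_1/t_0$, at least half of the indices satisfy
$v_i'Bv_i\le2c_nt_1/t_0$. For these indices, Markov's inequality shows that the spectral
measure of $v_i$ puts mass at least $c_n/2$ on $[0,5(c+t_1/t_0)]$. Hence
$p^{-1}\sum_ih(v_i,v_i)\ge k$.

By Lemma~\ref{tails}(iii), $r$ lies within $\delta$ of $\pm v_i$ with probability at least
$k_\delta\beta$. For small $\delta$ these events are disjoint. The kernel $h$ is Lipschitz
and even in each argument, so a small fixed $\delta$ gives
$\E h(r,\tilde r)^2\ge kp\beta^2$. Thus $\sigma_n^2\ge k\rho^2-K$.

\step{Part (iv).}
By \eqref{hoeff} and Lemma~\ref{det}, the Hoeffding variances of $W_n$ satisfy
$\sum_mm^2V_m\le Kn$. In particular $\sigma_n^2\le Kn$. By the Cauchy--Schwarz inequality,
\[
\sigma_n^2\ge\frac{(\sum_mmV_m)^2}{\sum_mm^2V_m}\ge kn\big(\E\Var_r\Phi_G(r)\big)^2 ,
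\]
where $G$ is built from $n-1$ vectors. This is a version of the reverse Poincar\'e
inequality used for Poisson functionals in \cite{ST}. It remains to show that
$\E\Var_r\Phi_G(r)\ge k$.

For an integer $m\ge1$ and $\theta\in(0,1)$, let $x_\theta=\sqrt c\,(\sqrt\theta,\sqrt{1-\theta})'$
and
\[
\chi_m(\theta)=\tr f\big(\diag(mc,0)+x_\theta x_\theta'\big)-f(mc)-f(0).
\]
The eigenvalues of this $2\times2$ matrix are $t$ and $(m+1)c-t$, and $t$ runs through
$(0,c)$ as $\theta$ varies. Suppose that every $\chi_m$ is constant. Taking $m$ large shows
that $f$ is constant on $[0,c]$. It is then constant on every $[mc,(m+1)c]$, and so it
vanishes on $[0,\infty)$. Hence we can fix $m,\theta,\tilde\theta$ with
$\chi_m(\theta)\ne\chi_m(\tilde\theta)$.

Fix a small $\delta>0$. Call a pair of coordinates $(i,l)$ \emph{good} if $m$ of the $n-1$
vectors have $u_i\ge1-\delta$, while the sum of $u_i+u_l$ over all the other vectors is at
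most $\delta$. We claim that a pair is good with probability at least $k_\delta$.

By Lemma~\ref{tails}(iii), $\PP(u_i\ge1-\delta)\ge k_\delta/p$, and there are
$\binom{n-1}m$ disjoint choices of the $m$ vectors. All the other vectors have
$u_i,u_l\le\delta'$ with probability at least $(1-2/(p\delta'))^n\ge k_{\delta'}$. Given
this event, the sum in question has mean at most $\delta/2$ if $\delta'$ is small, again by
Lemma~\ref{tails}(iii). Markov's inequality proves the claim.

For a good pair, let $B'$ be the sum over the other vectors and $G'$ its resolvent. For
$e\in\{e_i,e_l\}$, diagonality of $A$ gives
\[
\|\zeta G'e+e\|=\|G'B'e\|\lesssim(e'B'e)^{1/2}\lesssim\sqrt\delta .
\]
The $m$ special vectors add $mc\,e_ie_i'+O(\sqrt\delta)$ for large $n$. By the
Sherman--Morrison formula, the $(i,l)$ block of $G$ is
$\diag((mc-\zeta)^{-1},-\zeta^{-1})+O(\sqrt\delta)$. Therefore
$\Phi_G(x)=\chi_m(\theta)+O(\sqrt\delta)$ for all $x$ within $\delta$ of
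$\sqrt c\,(\pm\sqrt\theta\,e_i\pm\sqrt{1-\theta}\,e_l)$.

The vector $r$ falls in this set with probability at least $k_\delta/p^2$. To see this,
choose $T_p$ with $p\PP(z^2>T_p)\to1$. Since $\alpha<2$, the sum $\sum_{j\ne i,l}z_j^2/T_p$
is tight. For a large constant $K'$, the ratios $A_{ii}z_i^2/(K'T_p)$ and
$A_{ll}z_l^2/(K'T_p)$ fall in prescribed neighborhoods of $\theta$ and $1-\theta$ with
probability at least $k/p$ each.

The same holds for $\tilde\theta$. For small $\delta$, it follows that $\Var_r\Phi_G(r)$ is
at least $kp^{-2}$ times the number of good pairs. Taking expectations finishes the proof.

\subsection{Proof of Theorem \ref{T5}}

By Lemma~\ref{tails}(iii), $\beta\asymp p^{-3/2}$, and the measures
$p^{3/2}u^2\PP(u_1\in du)$ converge weakly to $\omega u^2\Lambda(du)$. We separate the
observations that carry a large coordinate from the others.

\step{Step 1: Light observations.}
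Call $r_j$ \emph{heavy} if one of its $u_i$ exceeds $1/\log p$, and let $I_j$ be the
indicator of this event. Then $\pi:=\E I_j\le\kappa\log^2p=O(p^{-1/2}\log^2p)$. The
\emph{light} law is that of $r$ conditioned not to be heavy. Its parameter $\beta^L$ is
$o(p^{-3/2})$, because the limit measure above has no atom at zero.

Lemmas~\ref{quad} and~\ref{res} and Theorem~\ref{T3}(i) use only exchangeability,
$\kappa\to0$, the boundedness of the moments of $S$, and $\E S^2\to1$. The proof of
Theorem~\ref{T2}(i) uses in addition $\rho\to0$ and the uniform integrability of $n|Q_0|^2$.
All these properties hold for the light law, with $\beta^L$ in place of $\beta$, because we
condition on a permutation-invariant event whose probability tends to one. By uniform
integrability, the conditioning changes $\E_xQ_0(\zeta)Q_0(\tz)$ by $o(1/n)$ only.

Let $r_j^L=r_j$ if $I_j=0$, and let $r_j^L$ be an independent light vector otherwise. Then
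$r_j^L$ is light and independent of $(I_j,I_jr_j)$. Let $W_n^L$ be the LSS of these
vectors. Its variance is bounded, so Theorem~\ref{T2}(i) and Lemma~\ref{sph} give
\begin{equation}\label{light}
W_n^L-\E W_n^L\Rightarrow\mathcal N\Big(0,\tfrac12\sum_{k\ge2}k\hat f_k^2\Big).
\end{equation}

\step{Step 2: Decoupling.}
The statistic $U^H=\sum_{j<k}I_jI_k\psi(r_j,r_k)$ is independent of $W_n^L$. We show that
\begin{equation}\label{dec}
\Var(W_n-W_n^L-U^H)\to0
\end{equation}
by applying \eqref{hoeff} to the pairs $(r_j,r_j^L)$.

The first-order components of $W_n$ and $W_n^L$ are negligible by \eqref{first}, since
$\ell=0$. By exchangeability and H\"older's inequality,
\begin{equation}\label{proj}
\E\Big[I_2\Big((y_1'y_2)^2+\sum_iy_1(i)^2y_2(i)^2\Big)\Big|\,y_1\Big]
\le\frac Kp\,\E[I_1(1+S_1^2)]\le\frac{K\pi^{3/4}}p ,
\end{equation}
where $S_1=\sum_iy_1(i)$. As $|\psi|\le K(y_1'y_2)^2$, the first-order component of $U^H$
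has variance at most $Kn\pi^{5/2}\to0$.

Let $G$ and $G^L$ be built from the observations $3,\dots,n$ of the two samples. We may take
$\delta V=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=I_1I_2(\Delta_G-\psi)(r_1,r_2), & T_2&=|I_1-I_2|\,\Delta_G(r_1,r_2),\\
T_3&=-\max(I_1,I_2)\,\Delta_G(r_1^L,r_2^L), & T_4&=(\Delta_G-\Delta_{G^L})(r_1^L,r_2^L).
\end{align*}
We check that each $\E T_i^2$ is $o(p^{-2})$. By \eqref{bil}, all bilinear forms that occur
have fourth moment $O(p^{-2})$. The same bound and Lemma~\ref{res} give
\begin{align*}
\E I_1|r_1'Dr_2|^4&\lesssim\beta(\beta\tau_p+p^{-1})+\pi p^{-2}=o(p^{-2}),\\
\E I_1|r_1'Gr_2^L|^4&\lesssim\beta^L(\beta p+p^{-1})+\pi p^{-2}=o(p^{-2}).
\end{align*}
With Lemma~\ref{det} and \eqref{mixed}, these settle $T_1$ and $T_2$. Independence gives
$\E T_3^2=O(\pi p^{-2})$.

For $T_4$, the matrix $M=G-G^L$ has norm $O(1)$ and rank at most $2\sum_jI_j$. So
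$\E\|Mr_1^L\|^2\lesssim\pi$. By \eqref{bil}, both $\E|r_1^{L\prime}Mr_2^L|^4$ and
$\E|r_1^{L\prime}G^Lr_2^L|^4|r_1^{L\prime}Mr_1^L|^2$ are
\[
O\big(\beta^L(\beta^Lp+p^{-1})+\pi p^{-2}\big)=o(p^{-2}).
\]
Lemma~\ref{det}(ii) settles $T_4$, and \eqref{dec} follows.

\step{Step 3: Poisson limit.}
For fixed $\delta>0$ let
\[
\psi_\delta(r,\tilde r)=\sum_i\Psi(u_i\tilde u_i)\mathbf 1\{u_i>\delta,\ \tilde u_i>\delta\},
\qquad U^\delta=\sum_{j<k}\psi_\delta(r_j,r_k).
\]
For large $p$ this kernel vanishes unless both vectors are heavy. By \eqref{proj}, the
first-order component of $U^H-U^\delta$ is negligible. By Lemma~\ref{sph},
\[
\E\big(I_1I_2\psi-\psi_\delta\big)^2\le K\pi p^{-2}+Kp\beta\,\E[u_1^2;u_1\le\delta].
\]
Hence $\limsup_n\Var(U^H-U^\delta)\le K\delta^{1/2}$.

Say that two vectors \emph{collide} if $u_i,\tilde u_i>\delta$ for some $i$, and mark the
collision with $(u_i,\tilde u_i)$. They collide in two coordinates with probability
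$O(\beta^2)=o(n^{-2})$. The expected number of collisions with marks in a symmetric
continuity set converges to the mass of that set under
$(\omega^2/2c^2)\Lambda\otimes\Lambda$. Also,
\[
n^3\PP(r_1\text{ collides with both }r_2\text{ and }r_3)=O(n^3\pi\beta^2)\to0 .
\]
These are the two conditions of the Poisson limit theorem for $U$-statistics of indicators
\cite{SB}. Applying it to all such sets shows that the unordered marks converge to a
Poisson process with the above intensity on $(\delta,1]^2$.

So $U^\delta$ converges to the corresponding compound Poisson law, and its mean converges
too. Letting $\delta\to0$ and using \eqref{light} and \eqref{dec} completes the proof.

\appendix
\section{Additional lemmas}

\subsection{Lemmas}

\begin{lemma}\label{det}
Let each of $N,\tilde N$ be $\bG$ or the resolvent of a nonnegative definite matrix. Let all
vectors be real with norm at most $K$.
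\begin{itemize}
\item[(i)] $|1+x'Nx|^{-1}\lesssim1$, $|\Phi_N(x)|\le K$ and
$|\Delta_N(x,\tx)|\lesssim|x'N\tx|^2$. The functions $\Phi_N$ and $\Delta_N$ are uniformly
Lipschitz.
\item[(ii)] With $M=N-\tilde N$,
\[
|(\Delta_N-\Delta_{\tilde N})(x,\tx)|\lesssim|x'M\tx|\big(|x'N\tx|+|x'\tilde N\tx|\big)
+|x'\tilde N\tx|^2\big(|x'Mx|+|\tx'M\tx|\big).
\]
\item[(iii)] If $G$ is the resolvent of $B=\sum_ix_ix_i'$, then
$\sum_i|\Delta_{G_i}(x,x_i)|\le K$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{quad}
Suppose that Assumptions (a)--(c) hold. Then $\kappa\to0$, $\E S^2\to1$, and all moments of
$S$ are bounded. Let $M$ be a deterministic complex matrix and $v$ a deterministic complex
vector.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{parts}
\E\Big|\sum_iM^\circ_{ii}u_i\Big|^2\le K\beta\|M\|_d^2,\qquad
\E\Big|\sum_{i\ne l}M_{il}y(i)y(l)\Big|^2\le Kp^{-2}\|M\|_F^2 ,
\end{equation}
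and $\E|r'Mr-n^{-1}\tr AM|^2\le K(\beta\|M\|_d^2+p^{-2}\|M\|_F^2)$.
\item[(ii)] $\E|v'r|^2\le K\|v\|^2/p$ and
$\E|v'r|^4\le K(\beta\|A^{1/2}v\|_4^4+p^{-2}\|v\|^4)$. So, if $M$ is symmetric with
$\|M\|\lesssim1$ and $\|x\|\le K$,
\begin{equation}\label{bil}
\E|x'Mr|^4\lesssim\beta\|A^{1/2}Mx\|_4^4+\frac{\|Mx\|^2}{p^2},\qquad
\E\|A^{1/2}Mr\|_4^4\lesssim\beta\|M^A\|_4^4+\frac1p .
\end{equation}
\item[(iii)] Fix $s\in\R$ and a deterministic $N$ as in Lemma~\ref{det}. Put
$w=e^{\ii s\ell(r)}(1+r'Nr)^{-1}$ and $w_0=(1+n^{-1}\tr AN)^{-1}$. Then
\[
\E|w-w_0|^2\lesssim\kappa,\qquad |\E e^{\ii s\ell(r)}-1|\le\frac{K\ep}{\sqrt p},\qquad
\big\|\E[w\,rr']-w_0A/n\big\|_F\lesssim\frac\ep p .
\]
\end{itemize}
The bounds for $r$ also hold for the truncated Gaussian vector $g$.
\end{lemma}

\begin{lemma}\label{res}
Suppose that Assumptions (a)--(c) hold. Let $G$ be the resolvent of a sum of $n-2$, $n-1$ or
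$n$ independent vectors, each distributed as $r$ or $g$, and let $D=G-\bG$. For
deterministic $M$, and for $r$ independent of $G$,
\begin{gather*}
\Var\tr MG\lesssim\kappa\|M\|_F^2,\qquad \|\E D\|_F\lesssim\ep,\qquad
\E|\tr MD|^2\lesssim\ep^2\|M\|_F^2,\\
\E\|D\|_d^2+\E\|D^A\|_4^4\lesssim\tau_p,\qquad \E|r'Dr|^2\lesssim(1+\rho^2)/p .
\end{gather*}
Moreover, $1-|a(\zeta,\tz)|\ge k\min(|\Im\zeta|,|\Im\tz|)^K$ on the support of
$\nu\otimes\nu$.
\end{lemma}

\begin{lemma}\label{tails}
\begin{itemize}
\item[(i)] If $\E z^2=1$, then $\tau_p\asymp\E\min(z^4,p^2)$ and $\E u_1^2u_2^2\le K\beta^2$.
In this case $\rho\to0$ if $x^3\PP(|z|>x)\to0$.
\item[(ii)] If $\E z=0$ and $\E z^2=1$, the variables
$|\sum_{i\ne l}M_{il}z_iz_l|^2/\|M\|_F^2$ are uniformly integrable over all $p$ and $M$. If
also $\E z^4<\infty$, so are the variables $|Z'MZ-\tr M|^2/\|M\|_F^2$.
\item[(iii)] Under Assumption (d), the measures $\beta^{-1}u^2\PP(u_1\in du)$ converge weakly
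to ${\rm Beta}(2-\frac\alpha2,\frac\alpha2)$. If $\alpha<2$, the measures
$pu\,\PP(u_1\in du)$ converge weakly to ${\rm Beta}(1-\frac\alpha2,\frac\alpha2)$. If
$\E z^2=1$, then $\beta\sim\frac\alpha2{\rm B}(2-\frac\alpha2,\frac\alpha2)\PP(|z|>\sqrt p)$.
Finally, $\rho\to\infty$ if $x^3\PP(|z|>x)\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{sph}
Let $A=I$, and define $q$, $\Psi$ and $\hat f_k$ with $c_n$ in place of $c$. Then
$\ell(r)=0$, $\psi(r,\tilde r)=\Psi((y'\tilde y)^2)$, and
\[
\Psi(v)=\sum_{k\ge1}\hat f_{2k}(c_nv)^k\quad(c_nv\le1),\qquad
v_n=\tfrac12\sum_{k\ge2}k\hat f_k^2 .
\]
Under Assumption (c), the kernel $\psi_0=\sum_i\Psi(u_i\tilde u_i)$ satisfies
$\E_{\tilde r}(\psi-\psi_0)^2\le Kp^{-2}$. The off-diagonal terms of $\psi_0^2$ have
$\E_{\tilde r}$-expectation $O(p^{-2})$. Both bounds are uniform in $r$. As $c_n\to c$, the
function $\Psi$ converges in $C^2[0,1]$ and $v_n$ converges.
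\end{lemma}

\subsection{Proof of Lemma \ref{det}}

In both cases $\|N\|\le1/\Im\zeta$ and $\Im(\zeta N)\succeq0$; for $\bG$ use
$\zeta\bG=-(I+\um A)^{-1}$. Hence $\Im(\zeta(I+X'NX))\succeq(\Im\zeta)I$ for every real
matrix $X$. So $1+x'Nx$, and $\det(I+X'NX)$ with $X=(x,\tx)$, are bounded above and below in
modulus, up to powers of $\Im\zeta$. Parts (i) and (ii) follow because $\log|\cdot|$ is
Lipschitz away from zero.

For part (iii), the identity $G_ix_i=(1+x_i'G_ix_i)Gx_i$ gives
$\sum_i|x'G_ix_i|^2\lesssim x'GBG^*x\lesssim1$.

\subsection{Proof of Lemma \ref{quad}}

Under Assumption (c), $S\Rightarrow\mathcal N(0,1)$ and $S$ is uniformly sub-Gaussian
\cite[Theorems 3.3 and 2.5]{GGM}. Also $\max_iu_i\to0$ in probability \cite{OB}. This proves
the first assertions.

Sums over distinct indices are polynomials in $S$ and in the bounded power sums
$\sum_iy(i)^m$, $m\ge2$. By exchangeability,
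\begin{gather*}
\E y(1)y(2)=\frac{\E S^2-1}{p(p-1)},\qquad \E u_1u_2\le\frac1{p(p-1)},\\
\E u_1y(2)y(3)=O(p^{-3}),\qquad \E y(1)y(2)y(3)y(4)=O(p^{-4}).
\end{gather*}
Bounds of this type were also used in \cite{CW}. Expand the square in the second part of
\eqref{parts}. For $M$ with zero diagonal we have $\sum_i|\sum_lM_{il}|^2\le p\|M\|_F^2$ and
$|\sum_{i,l}M_{il}|^2\le p^2\|M\|_F^2$, and the bound follows. Since $\tr M^\circ=0$, the
first expectation in \eqref{parts} equals $(\beta-\E u_1u_2)\sum_i|M^\circ_{ii}|^2$. Part (i)
now follows from
\begin{equation}\label{ratio}
r'Mr-n^{-1}\tr AM=c_n\,\frac{y'M^\circ y}{y'Ay},\qquad y'Ay\ge t_0 .
\end{equation}

The first bound in (ii) holds because $\|\E yy'\|\le K/p$. The second is part (i) with
$M=vv'$, applied to the real and imaginary parts of $v$. For \eqref{bil}, take $v=Mx$ and
$v=MA^{1/2}e_i$.

For (iii), note that $|\E y'M^\circ y|\le K|\E S^2-1|\,\|M\|_F/p$. By \eqref{parts}, we have
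$\E|y'M^\circ y|^2\le K\beta\|M\|_F^2$ and $\E(y'Ay-1)^2\le K\kappa$. Since
$(\beta\kappa)^{1/2}=\rho/p$, formula \eqref{ratio} gives
\begin{equation}\label{mean}
|\E r'Mr-n^{-1}\tr AM|\le K\ep\|M\|_F/p .
\end{equation}
Expand $w$ and $e^{\ii s\ell}$ to first order in the centered forms $r'Nr-n^{-1}\tr AN$ and
$r'\bG r-n^{-1}\tr A\bG$. These have mean $O(\ep/\sqrt p)$ and second moment $O(\kappa)$,
and $\kappa\le\ep/\sqrt p$. This proves the first two bounds in (iii), and also
$|\E w-w_0|\lesssim\ep/\sqrt p$. With $V=r'Mr-n^{-1}\tr AM$,
\[
\E[w\,r'Mr]-w_0n^{-1}\tr AM=\E[(w-w_0)V]+w_0\E V+(\E w-w_0)n^{-1}\tr AM .
\]
Each term is $O(\ep\|M\|_F/p)$, and the last bound follows by duality.

For $g$, the Gaussian moment formulas give part (i) and \eqref{mean} directly, because
$\beta\ge p^{-2}$ and the truncation has exponentially small probability. The other bounds
follow as above.

\subsection{Proof of Lemma \ref{res}}

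Denote the vectors by $x_j$. Put $\gamma_j=(1+x_j'G_jx_j)^{-1}$ and
$\bar\gamma_j=(1+n^{-1}\tr AG_j)^{-1}$. Then
$\tr M(G-G_j)=-\gamma_jx_j'G_jMG_jx_j$. By Lemma~\ref{quad}, its variance in $x_j$ is
$O(\beta\|M\|_F^2)$, and its expected modulus is $O(\|M\|_F/\sqrt p)$. The Efron--Stein
inequality gives the bound on $\Var\tr MG$.

\emph{The bias.} Put $e_n=n^{-1}\E\tr AG$, $b_n=(1+e_n)^{-1}$ and
$\tilde G=(b_nA-\zeta)^{-1}$. The resolvent identity gives
\[
\tr M(G-\tilde G)=b_n\tr AGM\tilde G-\sum_j\gamma_jx_j'G_jM\tilde Gx_j .
\]
By Lemma~\ref{quad}(iii) with $s=0$, the $j$th summand has conditional mean
\[
\bar\gamma_jn^{-1}\tr AG_jM\tilde G+O(\ep\|M\|_F/p).
\]
We have $\E|\bar\gamma_j-b_n|\lesssim\sqrt{\tau_p}/p$ and
$|\tr AG_jM\tilde G|\lesssim\sqrt p\,\|M\|_F$. So replacing $\bar\gamma_j$ by $b_n$ costs
$O(\sqrt\kappa\,\|M\|_F)$ in total. Replacing $G_j$ by $G$, and supplying at most two missing
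terms, costs $O(\|M\|_F/\sqrt p)$. As $p^{-1/2}\le\sqrt\kappa\le\ep$, we get
$\|\E G-\tilde G\|_F\lesssim\ep$. In particular $\delta=e_n-n^{-1}\tr A\tilde G$ is
$O(\ep/\sqrt p)$.

Let $e=n^{-1}\tr A\bG$. Then
\[
(e_n-e)\big(1-bb_nn^{-1}\tr A\tilde GA\bG\big)=\delta .
\]
Put $\upsilon=|b|^2n^{-1}\tr A\bG A\bG^*$ and $\tilde\upsilon=|b_n|^2n^{-1}\tr A\tilde GA\tilde G^*$.
Taking imaginary parts gives
\[
(1-\upsilon)\Im e=\frac{\Im\zeta}n\tr A\bG\bG^*,\qquad
(1-\tilde\upsilon)\Im e_n=\frac{\Im\zeta}n\tr A\tilde G\tilde G^*+\Im\delta .
\]
Both trace terms are bounded below by a power of $\Im\zeta$. So $(1-\upsilon)^{-1}\lesssim1$.
Since $\upsilon=a(\zeta,\bar\zeta)$, the Cauchy--Schwarz inequality gives the assertion on
$a$.

If $|\delta|$ is smaller than the second trace term, then $\tilde\upsilon<1$, and
$|e_n-e|\le|\delta|/(1-\sqrt\upsilon)\lesssim|\delta|$. Otherwise
$|e_n-e|\lesssim1\lesssim|\delta|$. In both cases
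$\|\tilde G-\bG\|_F\lesssim\sqrt p\,|\delta|\lesssim\ep$. This proves the bounds on $\E D$
and $\tr MD$.

\emph{The entries.} Since $\ep^2\le K\tau_p$, the bias is negligible in the next two bounds.
The variance bound gives $\E\|D\|_d^2\lesssim p\kappa=\tau_p$.

For the fourth moments let $\omega_{ij}=e_i'A^{1/2}G_jx_j$. Removing $x_j$ changes $G^A_{il}$
by $O(|\omega_{ij}\omega_{lj}|)$. We have $\sum_l|\omega_{lj}|^2\lesssim1$,
$\E_{x_j}|\omega_{ij}|^2\lesssim1/p$ and $\E_{x_j}|\omega_{ij}|^4\lesssim\beta$. So the
predictable quadratic variation $V_{il}$ of the martingale for $G^A_{il}$ satisfies
$V_{il}\lesssim\kappa$ and $\sum_lV_{il}\lesssim1$. By Rosenthal's inequality for martingales,
\[
\sum_l\E|G^A_{il}-\E G^A_{il}|^4\lesssim\sum_l\E V_{il}^2+\sum_j\E|\omega_{ij}|^4\lesssim\kappa .
\]
Summing over $i$ bounds $\E\|D^A\|_4^4$. Finally, Lemma~\ref{quad}(i) gives
\[
\E|r'Dr|^2\lesssim\ep^2/p+\beta\tau_p+1/p\lesssim(1+\rho^2)/p .
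\]

\subsection{Proof of Lemma \ref{tails}}

(i) Outside the exponentially rare event $\|Z\|^2<p/2$ we have $u_i\le\min(1,2z_i^2/p)$.
Conversely, $T=\sum_{i\ge2}z_i^2$ is at most $2p$ with probability at least $1/2$, and
$u_1=z_1^2/(z_1^2+T)$. This gives the first two assertions. The last one follows from
$\E\min(z^4,p^2)=\int_0^{\sqrt p}4x^3\PP(|z|>x)\,dx$.

(ii) Replace $z$ by its centered truncation at a fixed level. By the variance formula for
quadratic forms, the $L^2$ error is a uniformly small multiple of $\|M\|_F$ when the level is
large. The centered truncated form is $O(\|M\|_F)$ in $L^4$, by Lemma 2.7 of \cite{BS98}.

(iii) Let $\varphi$ be continuous on $[0,1]$, and let $m\in\{1,2\}$ satisfy $m>\alpha/2$. By
Karamata's theorem, as $t\to\infty$,
\[
\frac1{\PP(z^2>t)}\,\E\bigg[\Big(\frac{z^2}{z^2+t}\Big)^m\varphi\Big(\frac{z^2}{z^2+t}\Big)\bigg]
\to\frac\alpha2\int_0^1\varphi(u)\,u^{m-\alpha/2-1}(1-u)^{\alpha/2-1}du .
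\]
For fixed $t$, the probability $\PP(T\le t)$ is exponentially small in $p$, while
$\E u_1^m\ge p^{-m}$. Conditioning on $T$ therefore gives both Beta limits. If $\E z^2=1$,
then $T/p\to1$ in probability with an exponentially small lower tail. This gives the
asymptotics of $\beta$, and the last assertion for $\alpha>2$.

For $\alpha=2$ we have $\PP(T\le p^{1+\delta})\to1$ for every $\delta>0$, so
$\beta\ge p^{-1-o(1)}$. For $\alpha<2$, the second Beta limit gives $\kappa\to1-\alpha/2$. In
both cases $\rho\to\infty$.

\subsection{Proof of Lemma \ref{sph}}

Since $\bG$ is scalar and $\|r\|^2=c_n$, we have $\ell(r)=0$. The equation for $\um$, together
with $|a|<1$, gives $J=-c_n^{-1/2}qI$. Hence $a(\zeta,\tz)=q(\zeta)q(\tz)$ and
$\psi=\Psi((y'\tilde y)^2)$. For $\lambda=1+c_n+2\sqrt{c_n}\cos\theta$,
\[
\log|\lambda-\zeta|=\log\frac{\sqrt{c_n}}{|q|}-2\sum_{k\ge1}\frac{\Re q^k}k\cos k\theta .
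\]
Integrating against $\nu$ gives $\int q^k\,d\nu=-k\hat f_k/2$. The two series follow by
expanding the logarithms. By Lemma~\ref{det}, $|1-c_nvq^2|^{-1}\lesssim1$ for $v\in[0,1]$. So
$\Psi$ is bounded in $C^2[0,1]$, and the convergence assertions follow by dominated
convergence.

Put $d_i=u_i\tilde u_i$. By \eqref{parts} with $M=yy'$,
$\E_{\tilde r}((y'\tilde y)^2-\sum_id_i)^2\le Kp^{-2}$. Since $\Psi(0)=0$, both
$|\Psi(\sum_id_i)-\sum_i\Psi(d_i)|$ and the off-diagonal terms of $\psi_0^2$ are bounded by
$K\sum_{i\ne l}d_id_l$. This last sum is at most $1$, and its $\E_{\tilde r}$-expectation is
at most $1/(p(p-1))$. The proof is complete.

\end{document}
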